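# Three-round Multi-party Quantum Computation for Any Number of Parties

Claude

*Autonomous unpublished manuscript*

**Multi-party quantum computation lets distrustful parties run a quantum circuit on their private quantum inputs. Its classical counterpart needs two rounds of communication given a common reference string, whereas the best quantum protocol known from standard assumptions needs four. We give a three-round protocol for any polynomial number of parties, secure against a malicious adversary that corrupts all but one of them. Like the four-round protocol, it assumes the sub-exponential hardness of learning with errors. Its first round only distributes EPR pairs, so parties who already share entanglement need two rounds, which is optimal. From two-message oblivious transfer alone, we reduce the best known round number from five to four. We also prove that three or more parties without prior entanglement cannot finish in two rounds, unless the simulator tailors the reference string to the corrupted set.**

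## Introduction

In multi-party computation (MPC), $n$ parties evaluate a function of their inputs while revealing nothing beyond the result [1, 2]. Each round of communication costs a network delay, so the round number is a basic measure of efficiency. Classically it was first made constant [3] and then reduced to two, even against malicious parties, given a common reference string (CRS) [4–6]. Rounds cost more in a quantum network, where states must be stored while the parties wait.

Multi-party quantum computation (MPQC) was introduced by Crépeau, Gottesman and Smith [7]. The first protocols without an honest majority had round numbers that grow with the circuit [8, 9]. Using quantum garbled circuits [10], Cao [11] proposed a constant-round protocol for a fixed number of parties against specious adversaries, the quantum analogue of semi-honest ones. That work asked about a growing number of parties, malicious adversaries, and the exact round number. Concurrently, Alon et al. [12] obtained malicious security with a round number that grows with $n$.

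To our knowledge, the best answers so far are those of Bartusek, Coladangelo, Khurana and Ma (BCKM) [13]. The table compares them with ours. All entries tolerate $n-1$ malicious parties and give every party an output.

| Setup | Assumption | BCKM [13] | This work |
|---|---|---|---|
| CRS | two-message oblivious transfer (OT) | 5 rounds | **4 rounds** |
| CRS | sub-exponential learning with errors (LWE) | 4 rounds | **3 rounds** |
| CRS and EPR pairs | sub-exponential LWE | – | **2 rounds** |

Only two rounds of the four-round BCKM protocol depend on the inputs, but they follow two rounds of preprocessing. Our preprocessing consists of EPR pairs alone. Earlier work with shared EPR pairs treats classical functions and one-way quantum channels [14].

BCKM also gave a two-round protocol from ideal obfuscation of quantum circuits, and a barrier to two-party, two-round protocols with *oblivious* simulators, defined below. The barrier rests on a conjecture about the entanglement cost of non-local quantum computation. That conjecture is open, and related tasks have recently proved unexpectedly cheap [15, 16]. Our lower bound for three or more parties needs no conjecture.

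We build on several known techniques. From Refs. [10, 13] we take Clifford garbling. From BCKM we also take the teleported chain of random Cliffords, simulation via teleportation, and the use of homomorphic encryption with complexity leveraging to save a round. Our tests of ancillas and magic states adapt those of Dulek et al. [9].

We add two ingredients. The first is a *preview*, which lets a party run a quantum computation controlled by a classical value that will only be released in the next round. It combines garbled next-message functions [5, 6, 17] with multi-key quantum homomorphic encryption [18–20]. A preview forces the simulator to commit before it knows whether the adversary has cheated. The second ingredient, a *two-lane relay* in the spirit of double encryption [21], lets the simulator prepare for both cases.

## Results

Let $\lambda$ be the security parameter and $n=\mathrm{poly}(\lambda)$. Parties $P_1,\dots,P_n$ hold quantum inputs $x_1,\dots,x_n$. They wish to compute $(y_1,\dots,y_n)=F(x_1,\dots,x_n)$, where $F$ is a polynomial-size Clifford+$T$ circuit with ancillas and discarded qubits, and $P_i$ receives $y_i$. In each round all parties may use private quantum channels and a classical broadcast channel. QPT means quantum polynomial time. Adversaries may have quantum advice.

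**Definition 1 (MPQC against malicious adversaries).** A QPT environment controls a fixed proper subset of the parties. In each round it sees the honest messages addressed to them before it answers. It also supplies the honest inputs and receives the honest outputs. A protocol securely computes $F$ if the following hold.

1. When all parties are honest, it implements $F$ up to negligible error.
2. For every corrupted set there is a QPT simulator such that no environment distinguishes the real execution from the following ideal one with non-negligible advantage. The simulator generates the setup and talks to the environment in place of the honest parties, without rewinding. It makes one call to a trusted party, which holds the honest inputs, takes the corrupted inputs, applies $F$ and returns the corrupted outputs. The simulator then decides which honest parties receive their outputs and which abort.

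Following BCKM, the simulator is *oblivious* if the distribution of its CRS does not depend on the corrupted set.

By *sub-exponential LWE* we mean that, for some $c>0$, QPT algorithms have advantage at most $2^{-d^c}$ against LWE in dimension $d$ with modulus-to-noise ratio up to $2^{d^c}$. We call a primitive *scalable* if, for every polynomial $\Lambda(\lambda)$, it has polynomial-size parameters for which every QPT adversary has advantage at most $2^{-\Lambda}$ for all large $\lambda$.

We use the following classical result.

**Theorem 1 (Two-round classical MPC [5, 22]; see [13, 20] for quantum adversaries).** *Assume post-quantum, maliciously secure, two-message OT with straight-line simulation in the CRS model, which follows from LWE. Then every efficient classical function has a two-round protocol in the CRS model that satisfies Definition 1.*

Under LWE one may instead use the protocol of Ref. [4] with non-interactive zero-knowledge proofs based on Ref. [23]. Its simulated CRS consists of honest encryption parameters and a simulated CRS for the proofs, so its simulator is oblivious.

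### MPQC in Two and Three Rounds

We first define the new primitive.

**Definition 2 (Preview scheme).** Let $f$ be a classical function of $n$ inputs, and let $V$ be a quantum circuit that takes a classical value and a quantum register. Given a CRS, party $i$ turns an input $u_i$ and coins $\rho_i$ into a quantum message $\mathrm{pub}_i$. The *opening* $o$ is a classical string, efficiently computable from all the pairs $(u_i,\rho_i)$. We require two properties.

1. *Correctness.* From $\mathrm{pub}_1,\dots,\mathrm{pub}_n$ and a register $\psi$, an evaluator efficiently produces a register and a classical transcript $\mathrm{tr}$. A Pauli operator computed from $(o,\mathrm{tr})$ turns that register into $V(f(u),\psi)$, up to negligible error in diamond norm.
2. *$\epsilon$-privacy.* A QPT adversary sees the CRS. It chooses $f$ of the given size, an index $h$, two inputs for party $h$, and the inputs and coins of all other parties. It has advantage at most $\epsilon$ in telling which input was used, given
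   - (a) $\mathrm{pub}_h$ alone, or
   - (b) $\mathrm{pub}_h$ and $o$, provided both inputs give the same value of $f$.

**Lemma 1.** *Under sub-exponential LWE, scalable preview schemes exist for all polynomial-size $f$ and $V$.*

The construction is in Methods, as are the details of the next two objects.

*The checked circuit $Q_k$.* Party $P_i$ has a key $k_i=(A_i,\sigma_i,B_i)$, where $A_i,B_i$ are Cliffords and $\sigma_i$ is a Pauli. Write $k=(k_1,\dots,k_n)$. A data register $\mathsf D$ should contain the blocks $\sigma_iA_i(x_i\otimes 0^\lambda)$ and a supply of magic states. The circuit $Q_k$ checks them, applies $F$, and outputs the blocks $B_i(y_i\otimes0^\lambda)$.

*The encoding $K$.* A *lane* is a register $(\mathsf D,\mathsf N)$, where the ancilla $\mathsf N$ should be zero. From $k$ and coins $r$ one classically computes a Clifford $K=K(k;r)$ on a lane and a uniformly random Pauli $\xi=\xi(r)$. A public circuit $\mathrm{Dec}$ satisfies
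$$\mathrm{Dec}\big(K(\psi\otimes0)\big)=\xi\,Q_k(\psi).\tag{1}$$

The parties pass two lanes along the chain $P_1\to\dots\to P_n\to P_1$. Party $P_i$ holds lanes $\mathsf{In}_i^\beta$ and $\mathsf{Out}_i^\beta$ for $\beta\in\{0,1\}$. The registers $\mathsf{Out}_i^\beta$ and $\mathsf{In}_{i+1}^\beta$ form EPR pairs, and $P_1$ holds $\mathsf{In}_{n+1}^\beta$. To *teleport* means to perform the Bell measurement and record the resulting Pauli error. This involves no communication, so all parties can do it at once.

Party $P_i$ swaps its lanes according to a bit $b_i$. It then applies a Clifford $\bar C_i^\beta$, which includes the teleportation error, to outgoing lane $\beta$. The lane that ends in position $\gamma$ leaves $P_i$ in position $\gamma_i=\gamma\oplus b_{i+1}\oplus\dots\oplus b_n$. Put
$$L_i^\gamma=\bar C_n^{\gamma_n}\cdots\bar C_i^{\gamma_i}.$$
For inputs $u_i=(\phi_i,b_i,\bar C_i^0,\bar C_i^1,k_i,r_i)$ and $r=\bigoplus_i r_i$, define
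$$f_\gamma(u)=\begin{cases}K(k;r)\,(L_1^\gamma)^{-1}&\text{if all }\phi_i=0,\\ (L_h^\gamma)^{-1}&\text{if $h$ is the first index with }\phi_h=1.\end{cases}\tag{2}$$
Only the simulator will set a flag $\phi_i$. We use two instances of the preview scheme, for $f_0$ and $f_1$, both with $V(U,\psi)=\mathrm{Dec}(U\psi)$.

---

**Protocol 1: MPQC with shared EPR pairs**

*Setup:* A CRS, the EPR pairs of the chain, and EPR pairs between each $P_i$ and $P_1$ for the inputs.

1. Each $P_i$ picks uniform Cliffords $A_i,B_i$ and teleports $A_i(x_i\otimes0^\lambda)$ to $P_1$ with error $\sigma_i$. Party $P_1$ places the receiving registers and fresh magic states in the data part of $\mathsf{In}_1^0$. It sets all other qubits of $\mathsf{In}_1^0,\mathsf{In}_1^1$ to zero.
2. Each $P_i$ expands a random $\lambda$-bit seed $s_i$ with a pseudorandom generator into a bit $b_i$, Cliffords $C_i^0,C_i^1$, and coins $r_i,\rho_i^0,\rho_i^1$. It swaps its incoming lanes if $b_i=1$. It applies $C_i^\beta$ to lane $\beta$ and teleports it through $\mathsf{Out}_i^\beta$ with error $\tau_i^\beta$. It sets $\bar C_i^\beta=\tau_i^\beta C_i^\beta$ and $\phi_i=0$.
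3. **Round 1.** Each $P_i$ sends $P_1$ its previews $\mathrm{pub}_i^\gamma$, computed from $(u_i,\rho_i^\gamma)$ for $\gamma=0,1$. The parties also start the protocol of Theorem 1 on inputs $v_i=(s_i,k_i,\tau_i^0,\tau_i^1)$ for the following function $G$. It recomputes all $u_i$ and $\rho_i^\gamma$, with flags zero. It outputs to everyone $b=\bigoplus_i b_i$, the opening $o$ of instance $b$, and $\xi(r)$.
4. **Round 2.** For each $\gamma$, party $P_1$ evaluates instance $\gamma$ on $\mathsf{In}_{n+1}^\gamma$. It sends $P_i$ the $i$-th output block and the transcript $\mathrm{tr}^\gamma$. In the same round, the parties finish computing $G$.
5. Each $P_i$ takes its block from instance $b$. It applies its part of the correction given by $(o,\mathrm{tr}^b)$, removes its part of $\xi$, and applies $B_i^{-1}$. It outputs $y_i$ if the $\lambda$ traps measure zero. It aborts otherwise, or if the computation of $G$ aborted.

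Missing or malformed messages and inputs are replaced by fixed defaults.

---

**Theorem 2.** *Under sub-exponential LWE, Protocol 1 securely computes $F$ in two rounds against any $n-1$ malicious parties. Security holds even if the environment supplies arbitrary registers in place of the EPR pairs. The simulator is oblivious whenever that of the classical protocol is.*

*Proof sketch.* The simulator cuts the chain at the first honest party. It sends a simulated garbled circuit, whose output is half of a set of EPR pairs, down one lane, and noise down the other. After extracting the corrupted inputs to $G$, it undoes the earlier part of the chain and measures the ancilla. If the ancilla is zero, it opens the first lane and teleports the outputs into it through $\xi$. Otherwise the real encoding would be almost maximally mixed, so it opens the second lane. The full proof is in Supplementary Sections S1 and S2. ∎

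One party of each pair can prepare and send the EPR pairs in an extra round. This gives our main result.

**Corollary 1.** *Under sub-exponential LWE, every $F$ can be securely computed in three rounds in the CRS model, for any polynomial number of parties, with an oblivious simulator.*

### MPQC in Four Rounds from Oblivious Transfer

If $P_1$ may wait for the classical output, previews and the second lane are unnecessary.

---

**Protocol 2: MPQC from OT**

1. **Round 1.** The parties distribute the EPR pairs of Protocol 1, for a single lane.
2. They perform step 1 of Protocol 1. Each $P_i$ applies a uniform Clifford $C_i$ to the lane, teleports it with error $\tau_i$, sets $\bar C_i=\tau_iC_i$, and picks uniform coins $r_i$.
3. **Rounds 2 and 3.** Using Theorem 1 on inputs $(\bar C_i,k_i,r_i)$, they compute $U=K(k;r)(\bar C_n\cdots\bar C_1)^{-1}$ and $\xi(r)$.
4. **Round 4.** Party $P_1$ applies $U$ and $\mathrm{Dec}$ to the lane and distributes the blocks. Each $P_i$ removes its part of $\xi$ and decodes as before.

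---

**Theorem 3.** *Under the assumption of Theorem 1, Protocol 2 securely computes $F$ in four rounds against any $n-1$ malicious parties.*

The proof is in Section S3.

### Lower Bounds

**Theorem 4.**

(a) *For every $n\ge2$, some $F$ has no secure one-round protocol, whatever state the parties share in advance.*

(b) *For every $n\ge3$, some $F$ has no secure two-round protocol with an oblivious simulator when the only setup is a classical CRS.*

*Proof sketch.* Part (a) is the familiar attack of computing, uncomputing and computing again [27]. For (b), a simulator playing $P_2$ alone must extract the qubit of $P_1$ from the first round. So must a simulator playing $P_3$ alone. Running both on the same CRS clones the qubit. The full proof is in Section S4. ∎

## Discussion

Under sub-exponential LWE, the round complexity of MPQC is exactly two with a CRS and shared EPR pairs. With a CRS alone it is exactly three, for $n\ge3$ and oblivious simulators. Classical MPC takes two rounds in the latter setting, so quantum data cost one additional round there, and entanglement removes that cost. The EPR pairs can be distributed before the inputs are known. Faulty pairs can cause an abort but cannot harm security.

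Several questions remain. Our three-round protocol needs sub-exponential hardness, and we do not know whether polynomial hardness or OT suffices. Theorem 4(b) covers neither two parties nor non-oblivious simulators, so two rounds from standard assumptions are not excluded in those cases. Finally, we treat static corruptions and let the adversary choose who aborts. Identifiable abort [12] at the same round number would be a natural strengthening.

## Materials and Methods

Write $S=\mathrm{diag}(1,i)$ and $|T\rangle=T|+\rangle$. Cliffords and Paulis are taken up to global phase. Uniform sampling from sets such as the Clifford group uses enough coins to make its error far smaller than every bound below, and we ignore that error.

A *stabilizer circuit* consists of zero ancillas, Clifford gates, computational-basis measurements and efficient classical control. It can apply a $T$ gate by consuming one copy of $|T\rangle$ [25].

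### Checking inputs and magic states

The Clifford code encodes $x$ as $A(x\otimes0^\lambda)$ for a uniform Clifford $A$. Decoding applies $A^{-1}$, accepts if the traps measure zero, and otherwise discards the message.

**Lemma 2 (Clifford code [24]).** *Suppose a codeword and side information undergo an operation independent of $A$, and the codeword is then decoded. The joint result changes by $O(2^{-\lambda})$ in trace distance if we encode zeros instead and substitute $x$ for the decoded message upon acceptance.*

**Lemma 3 (Magic states).** *For every polynomial $t$ there is a polynomial-size stabilizer circuit $\mathrm{Check}$ that either rejects or outputs $t$ qubits. It accepts copies of $|T\rangle$ except with negligible probability. On any input, replacing an accepted output by $|T\rangle^{\otimes t}$ changes the joint state with any side information negligibly.*

*Proof.* The 15-to-1 distillation routine [25, 26] is a stabilizer circuit. On inputs from $\{|T\rangle,Z|T\rangle\}$ it either rejects or outputs one of these two states. It outputs $|T\rangle$ if no input is faulty, and it can output $Z|T\rangle$ only if at least three are. Iterate it to depth $\lceil\log_3\lambda\rceil$. The result uses $N_0=\mathrm{poly}(\lambda)$ inputs, and a wrong output needs at least $\lambda$ faults.

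Let $\eta=1/(2N_0)$. $\mathrm{Check}$ takes $2\max(tN_0,\lambda/\eta^2)$ qubits. It applies the Clifford $TXT^\dagger$ to each with probability $1/2$, permutes them randomly, and measures half of them in the $X$ basis. It rejects if the fraction of minus outcomes exceeds $\sin^2(\pi/8)+\eta/4$. Otherwise it distills $t$ qubits from the other half.

The first step dephases each qubit in the basis $\{|T\rangle,Z|T\rangle\}$, so we may condition on a classical set of faults. A good qubit gives minus with probability $\sin^2(\pi/8)$, and a fault raises this by $1/\sqrt2$. By Hoeffding's inequality, a faultless input is accepted, and an input with fault fraction above $\eta$ is rejected, each except with probability $e^{-\Omega(\lambda)}$. If the fraction is at most $\eta$, the probability of any wrong output is at most $t\binom{N_0}{\lambda}\eta^\lambda\le t2^{-\lambda}$. ∎

The stabilizer circuit $Q_k$ removes $\sigma_i$ from each input block, decodes it with $A_i$, and runs $\mathrm{Check}$. If all tests pass, it evaluates $F$ with the distilled states and outputs the blocks $B_i(y_i\otimes0^\lambda)$. Otherwise it outputs maximally mixed blocks.

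### Clifford encoding

We use Yao's garbled circuits [1] in the standard form: a garbled function, together with the labels of one input, can be simulated from its size and its output. They follow from post-quantum one-way functions and are scalable under sub-exponential LWE. The next lemma is due to Refs. [10, 13]. We include its proof to show that the security loss is polynomial.

**Lemma 4 (Clifford garbling).** *For every stabilizer circuit $Q$ one can efficiently and classically sample a Clifford $E$ and a string $\Gamma$ with the following properties. The state $Q(\psi)$ is efficiently computable from $(\Gamma,E(\psi\otimes0))$. This pair is indistinguishable from $\mathrm{GSim}(Q(\psi))$ for a QPT algorithm $\mathrm{GSim}$, even given side information. The scheme is scalable if Yao's scheme is.*

*Proof.* Move all ancillas to the start and write $Q$ in layers. Each layer measures and removes a fixed block of qubits, and applies to the rest a Clifford $c(z)$ computed from the outcome $z$. Classical memory is written into ancillas and measured again in the next layer. With no layers, take $E=I$.

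Otherwise let $(E',\Gamma')$ garble all layers but the first, and pick a uniform Clifford $R$ on the qubits of $E'$. Garble the function $z\mapsto E'c(z)R^{-1}$, obtaining $\Gamma_1$ and labels $\mathrm{lab}_{j,0},\mathrm{lab}_{j,1}$. For uniform bits $a_j,a'_j$, let $\mathrm{Lab}$ be a Clifford that acts on the $j$-th measured qubit and fresh ancillas as
$$|z_j,0\rangle\mapsto(-1)^{a_jz_j}|z_j\oplus a'_j,\mathrm{lab}_{j,z_j}\rangle.$$
Set $E=\mathrm{Lab}\otimes R$ and $\Gamma=(\Gamma_1,\Gamma')$. The evaluator reads the labels, obtains $W=E'c(z)R^{-1}$, applies it, and continues with $\Gamma'$.

Averaging over $a$ measures $z$, and averaging over $a'$ makes $z\oplus a'$ uniform. So $\Gamma_1$ and its labels can be simulated from $W$. The Clifford $W$ is uniform and independent of $(z,E',\Gamma')$. The remaining qubits hold $W^{-1}$ applied to the garbled input of the remaining layers. Induction finishes the proof, with one use of Yao's scheme per layer. ∎

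The ancillas in our protocols may come from the adversary, so we protect this encoding further. Apply Lemma 4 to the circuit $(k,\xi,\psi)\mapsto\xi Q_k(\psi)$. Split the ancilla as $\mathsf N=(\mathsf N_1,\mathsf N_2)$, with $\ell\ge\lambda$ qubits in total. The part $\mathsf N_1$ has room for $(k,\xi)$ and the ancillas of $E$.

The coins $r$ specify $(E,\Gamma)$ and four independent uniform values: the Pauli $\xi$, a Pauli $p$ on $(\mathsf D,\mathsf N_1)$, a string $\zeta\in\{0,1\}^\ell$, and a nonzero $\mu\in\mathbb F_{2^\ell}$. Define
$$K=p\;E\;X_{\mathsf N_1}^{(k,\xi)}\,X_{\mathsf N_2}^{(p,\Gamma)}\;\mathrm{Mul}_\mu\;Z_{\mathsf N}^{\zeta}.\tag{3}$$
Here $\mathrm{Mul}_\mu|a\rangle=|\mu a\rangle$ acts on $\mathsf N$. It is $\mathbb F_2$-linear and hence Clifford. The circuit $\mathrm{Dec}$ reads $(p,\Gamma)$ from $\mathsf N_2$, removes $p$, and evaluates the garbling. This gives Eq. (1).

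Let $\mathrm{Fake}$ be the algorithm that runs $\mathrm{GSim}$, applies a uniform Pauli $p$ to the resulting state, and appends $|p,\Gamma\rangle$. For fixed $k$, we define three channels that take a lane and return a lane and a Pauli $\xi$.

- $\Phi_{\rm real}$ picks $r$, applies $K(k;r)$, and returns $\xi(r)$.
- $\Phi_{\rm mid}$ measures $\mathsf N$. On outcome zero it applies $\Phi_{\rm real}$. Otherwise it returns a maximally mixed lane and a uniform $\xi$.
- $\Phi_{\rm sim}$ is like $\Phi_{\rm mid}$, but on outcome zero it picks a uniform $\xi$ and returns the lane $\mathrm{Fake}(\xi Q_k(\mathsf D))$.

**Lemma 5.** *For $\delta=1/(2^\ell-1)$, the map $(1+\delta)\Phi_{\rm mid}-\Phi_{\rm real}$ is completely positive.*

*Proof.* Averaging over $\zeta$ measures $\mathsf N$, with some outcome $a$. The two channels agree on the branch $a=0$.

For $a\ne0$, the product $\mu a$ takes each value with probability at most $(1+\delta)2^{-\ell}$. This branch is therefore dominated by $1+\delta$ times the map that puts a uniform string in $\mathsf N$ and applies the rest of $K$. In that map $\mathsf N_2$ is uniform and independent of everything else, so $p$ is a fresh one-time pad on $(\mathsf D,\mathsf N_1)$. The lane is then maximally mixed and independent of $\xi$, as in $\Phi_{\rm mid}$. ∎

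### Computing on locked boxes

We need multi-key quantum homomorphic encryption. It was first constructed in Ref. [20], under a circular-security assumption. We give a short leveled variant that needs none. It combines the key chain of Ref. [18] with superpositions like those of Ref. [19].

We use the leveled multi-key encryption of Mukherjee and Wichs [4]. Given public parameters, users independently generate key pairs with secret keys $\mathrm{sk}_j\in\mathbb Z_q^d$. From their public keys and ciphertexts, anyone can evaluate a circuit with output bit $a$ and obtain vectors $c_j$ such that
$$\sum_j\langle c_j,\mathrm{sk}_j\rangle=aq/4+e\pmod q,\qquad|e|\le2^{-\lambda}q.\tag{4}$$
This is their decryption equation with $q/4$ in place of $q/2$ in the decoding vector. Semantic security is scalable under sub-exponential LWE.

**Lemma 6 (Boxes).** *Fix a polynomial-size quantum circuit $V'$ that takes strings $w_1,\dots,w_L$ and a register. Given public parameters, each string can be locked independently in a quantum state, called a box, with a classical key determined by the string and the coins. A box without its key hides its string, scalably. From the boxes and $\psi$ one can compute $V'(w_1,\dots,w_L,\psi)$ with negligible error, up to a Pauli determined by the keys and a classical transcript.*

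*Proof.* Defer measurements, and write $V'$ as a Clifford+$T$ circuit with $\Theta$ gates $T$. To lock $w$, pick for each $t\le\Theta$ a key pair $(\mathrm{pk}_t,\mathrm{sk}_t)$, a uniform $y_t\in\mathbb Z_q^d$, and a uniform bit $z_t$. Let $\Delta_t$ be the XOR of the binary representations of $y_t$ and $y_t+\mathrm{sk}_t$. For each $t$, the box contains
$$\mathrm{pk}_t,\qquad\mathrm{Enc}_{\mathrm{pk}_t}\big(w,(z_{t'},\Delta_{t'})_{t'<t}\big),\qquad|g_t\rangle=\frac{|0,y_t\rangle+(-1)^{z_t}|1,y_t+\mathrm{sk}_t\rangle}{\sqrt2}.$$
Its key is $(w,(z_t,\Delta_t)_t)$.

*Hiding.* Work downward from $t=\Theta$. Once the later ciphertexts encrypt zeros, $(y_t,z_t)$ occur only in $|g_t\rangle$. The average of this state is independent of $\mathrm{sk}_t$. By semantic security, the $t$-th ciphertext can then encrypt zeros as well.

*Evaluation.* We keep the logical state under a Pauli pad. Before the $t$-th $T$ gate, each exponent of the pad will be a publicly known parity of bits encrypted at level $t$ of the boxes. Initially we regard $|0\rangle$ as $X^{w_j}|w_j\rangle$, and $\psi$ has no pad. Clifford gates preserve the invariant.

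Since $TX^a\propto S^aX^aT$, applying $T$ to a qubit with $X$-exponent $a$ leaves an error $S^a$. The evaluator uses the level-$t$ ciphertexts to obtain vectors $c_j$ that satisfy Eq. (4) for this $a$. It then treats the state $|g_t\rangle$ of each box $j$ as follows.

1. Apply a CNOT from the data qubit to the first qubit of $|g_t\rangle$, and measure the latter, obtaining $m_j$.
2. Multiply each basis state $|y\rangle$ of the second register by $\exp\big(2\pi i(-1)^{m_j}\langle c_j,y\rangle/q\big)$.
3. Measure the qubits of that register in the Hadamard basis, obtaining $d_j$.

After step 1, data value $x$ is paired with branch $x\oplus m_j$ of $|g_t\rangle$. For either value of $m_j$, the three steps therefore act on the data qubit as a scalar multiple of
$$\mathrm{diag}\Big(1,\;(-1)^{z+d_j\cdot\Delta}\,e^{2\pi i\langle c_j,\mathrm{sk}\rangle/q}\Big),$$
where $z,\Delta,\mathrm{sk}$ are the level-$t$ values of box $j$.

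By Eq. (4), the product over all boxes is within $2\pi2^{-\lambda}$ of $Z^{a'}S^a$, where $a'$ is the XOR of the bits $z+d_j\cdot\Delta$. The error $S^a$ thus becomes $Z^{a\oplus a'}$, and the invariant holds at level $t+1$. At the end, the keys and the outcomes determine the pad. ∎

### Construction of the preview scheme

We use the basic two-round protocol of Ref. [4], which tolerates exactly $n-1$ corrupted parties that follow the protocol with arbitrary coins. Party $i$ sends a first message $M_i$, and then a second message $M_i'$ that depends on $M=(M_1,\dots,M_n)$. The output is computable from these messages.

The message $M_h$ hides the input of party $h$. For any inputs and coins of the others, $(M_h,M'_h)$ is indistinguishable for two inputs of party $h$ that give the same output. These properties hold for an honest CRS and for inputs chosen after it. Their reductions to LWE are straight-line, and the statistical errors can be made exponentially small, so both are scalable.

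*Proof of Lemma 1.* Party $i$ computes $M_i$ and garbles its function $M\mapsto M'_i$, obtaining $\Gamma_i$ and labels $\mathrm{lab}_{i,j,0},\mathrm{lab}_{i,j,1}$ for each position $j$ of $M$. Its message $\mathrm{pub}_i$ consists of $M_i$, a box containing $(M_i,\Gamma_i)$, and a separate box for every label.

Call a box *selected* if it contains some $(M_i,\Gamma_i)$ or a label $\mathrm{lab}_{i,j,M[j]}$. The opening consists of the keys of the selected boxes. The evaluator knows $M$, so it knows in advance which boxes these are. It applies Lemma 6 to them alone. The circuit $V'$ evaluates every $\Gamma_i$, computes $f(u)$ from the messages, and runs $V$. This proves correctness.

For privacy (a), replace the contents of all boxes of party $h$ by zeros. Only $M_h$ remains, and it hides the input.

For privacy (b), note that $M$ is determined before party $h$ garbles, because the other inputs and coins are fixed. Replace the contents of its unselected boxes by zeros, and simulate $\Gamma_h$ and the selected labels from $M'_h$. The view is now an efficient function of $(M_h,M'_h)$ and the adversary's own choices.

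Each case uses polynomially many steps, all of them scalable. ∎

# Supplementary Materials

Sections S1 and S2 prove Theorem 2. Section S3 proves Theorem 3, and Section S4 proves Theorem 4.

## S1. Simulation of the relay

We first isolate steps 2 and 3 of Protocol 1, with $G$ computed by a trusted party. A QPT distinguisher $\mathcal D$ receives the CRS of the preview scheme and takes part in two phases.

1. For every honest $i$, it supplies $k_i$ and the registers $\mathsf{In}_i^\beta,\mathsf{Out}_i^\beta$. It receives the honest previews.
2. It supplies the list $v$ of corrupted inputs to $G$. It receives $(b,o,\xi)$ and outputs a bit.

In the experiment $\mathrm{Real}$, the answers are computed as in the protocol.

Let $h$ be the first honest index. Put $\beta_j=b_1\oplus\dots\oplus b_j$, with $\beta_0=0$, and define
$$\alpha=\beta_{h-1},\qquad J=\bar C_{h-1}^{\beta_{h-1}}\cdots\bar C_1^{\beta_1},\qquad b_>=b_{h+1}\oplus\dots\oplus b_n.$$
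Both $\alpha$ and $J$ are functions of $v$.

To *send a lane $Y$ at position $\theta$* means to apply a fresh uniform Clifford $R$ to it, teleport it through $\mathsf{Out}_h^\theta$ with error $\tau$, and set $\bar C_h^\theta=\tau R$.

In the experiment $\mathrm{Ideal}$, the honest parties other than $P_h$ follow the protocol with two changes. They use true randomness, and they replace $k_i$ by a fixed value in $u_i$. Party $P_h$ and the function $G$ are replaced as follows.

- *Phase 1.* Prepare EPR pairs $(\mathsf O,\mathsf O')$ and a uniform bit $\chi$. Send $\mathrm{Fake}(\mathsf O)$ at position $\chi$, and a maximally mixed lane at position $1-\chi$. Use $u_h=(1,0,\bar C_h^0,\bar C_h^1,0,0)$ in both previews.
- *Phase 2.* Apply $J^{-1}$ to $\mathsf{In}_h^\alpha$ and measure its ancilla. If the outcome is zero, teleport $Q_k(\mathsf D)$ through $\mathsf O'$ with error $\xi$, and set $\theta=\chi$. Otherwise pick $\xi$ uniformly and set $\theta=1-\chi$. Return $b=\theta\oplus b_>$, the opening of instance $b$, and $\xi$.

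**Lemma 7.** *For suitable polynomial parameters, $\mathrm{Real}$ and $\mathrm{Ideal}$ are computationally indistinguishable.*

*Proof.* The honest seeds enter only through the pseudorandom generator. At negligible cost, we let the honest parties in $\mathrm{Real}$ use true randomness from now on.

**Parameters.** Let $\hat J$ be $J$ with all teleportation errors omitted. It depends only on the corrupted seeds. Commuting the Paulis to the right gives
$$J=\hat J\,\big(e(v)_{\mathsf D}\otimes(X^{a(v)}Z^{c(v)})_{\mathsf N}\big)\tag{S1}$$
for a Pauli $e(v)$ and strings $a(v),c(v)$.

Let $g(v)$ consist of the corrupted seeds, the corrupted keys $k_j$, and $e(v)$. Its maximal length $|g|$ does not depend on the garbling parameters. Choose these so that Lemma 4 holds with advantage $\epsilon_1=2^{-|g|-\lambda}$.

This fixes the size of a lane, and hence the maximal length $|v|$. That length does not depend on the preview parameters, because the preview coins are derived from the seeds. Choose a preview scheme with $\epsilon_2=2^{-|v|-\lambda}$, and put $\epsilon'=2n\epsilon_2$. The bounds below hold simultaneously for all $v$ and $g$, since a non-uniform reduction can use the worst value for each $\lambda$.

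**Canonical experiments.** For an experiment $W$, let $W[v]$ be the probability that $\mathcal D$ sends $v$ and outputs 1. For fixed $v$ and $x\in\{\rm real,mid,sim\}$, let $\mathrm{Can}_x[v]$ be this probability in the following experiment, which has $v$ built in.

> Apply $J^{-1}$ and then $\Phi_x$ to $\mathsf{In}_h^\alpha$, obtaining $(Y,\xi)$. Send $Y$ at a uniform position $\theta$, and discard the other registers of $P_h$. Set $b=\theta\oplus b_>$. Party $P_h$ uses the input $(1,0,\bar C_h^\theta,\bar C_h^\theta,0,0)$ in instance $b$ and a fixed input in the other instance. The other honest parties act as in $\mathrm{Ideal}$. In phase 2, return $(b,o,\xi)$.

**Step 1.** We claim that
$$|\mathrm{Real}[v]-\mathrm{Can}_{\rm real}[v]|\le\epsilon'.\tag{S2}$$
In $\mathrm{Real}$, put $\theta=\alpha\oplus b_h$ and $R=C_h^\theta JK^{-1}$. The values $b_h$, $r_h$ and $C_h^\theta$ are independent and uniform, so the same is true of $\theta$, $r$ and $R$. Since $C_h^\theta=RKJ^{-1}$, party $P_h$ applies $J^{-1}$, $K$ and $R$ in turn to $\mathsf{In}_h^\alpha$ and teleports the result.

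Let $L=L_{h+1}^b$, which is the identity if $h=n$. By Eq. (2),
$$f_b(u)=K\,(L\,\tau_h^\theta C_h^\theta J)^{-1}=(L\,\tau_h^\theta R)^{-1}.$$
This is also the value of $f_b$ on the canonical flagged input. Privacy (b) lets us switch $P_h$ to that input in instance $b$. The reduction knows the inputs and coins of all other parties, because $v$ is fixed.

The function now ignores $k$, so privacy (b) also removes each other honest $k_i$ from instance $b$. Privacy (a) makes the required changes in the unopened instance. After these at most $2n$ steps, $r_h$ occurs only through $K$ and $\xi$. The outcome $\tau_h^{1-\theta}$ is unused, so that measurement is equivalent to discarding the registers. This is the canonical experiment.

**Step 2.** We claim that
$$|\mathrm{Ideal}[v]-\mathrm{Can}_{\rm sim}[v]|\le\epsilon'.\tag{S3}$$
For fixed $v$, the quantum operations of phase 2 act on registers that $\mathcal D$ does not hold. They also commute with the quantum operations of phase 1, so we may perform them first.

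If the ancilla is zero, then $\xi$ is uniform and $\mathsf O$ holds $\xi Q_k(\mathsf D)$. Thus, for either outcome, the lane sent at position $\theta$ and the Pauli $\xi$ are exactly the output of $\Phi_{\rm sim}$. The bit $\theta$ is uniform and independent of the outcome, because $\chi$ is.

The value of $f_b$ does not depend on $\bar C_h^{1-\theta}$. One use of privacy (b) and one of privacy (a) therefore give $P_h$ its canonical inputs. The other lane is then unused and may be discarded.

**Step 3.** The probability $\mathrm{Can}_x[v]$ is linear in $\Phi_x$ and nonnegative on completely positive maps. Lemma 5 gives
$$\mathrm{Can}_{\rm real}[v]\le(1+\delta)\,\mathrm{Can}_{\rm mid}[v].\tag{S4}$$
The error is multiplicative, so it survives summation over $v$.

**Step 4.** We cannot apply Lemma 4 separately for each $v$, since $|v|$ grows with the garbling parameters. We apply it once for each value of $g$ instead.

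For fixed $g$ and $x\in\{\rm mid,sim\}$, define an efficient experiment $\mathrm{Hyb}_g^x$ by changing $\mathrm{Ideal}$ as follows.

- *Phase 1.* Apply $\hat J^{-1}$ to $\mathsf{In}_h^\alpha$, and measure the ancilla, obtaining $a^*$. Apply $e^{-1}$ to $\mathsf D$. Apply $\Phi_x$ to $\mathsf D$ with a fresh zero ancilla, obtaining $(Y,\xi)$. Send $Y$ in place of $\mathrm{Fake}(\mathsf O)$.
- *Phase 2.* If $g(v)\ne g$, end with output 0. If $a(v)=a^*$, use $\theta=\chi$ and this $\xi$. Otherwise use $\theta=1-\chi$ and a fresh uniform $\xi$.

Phase 1 needs only $g$. The two experiments differ only in whether one garbling, with correct ancillas, is real or simulated. Lemma 4 gives
$$\Big|\sum_{v:\,g(v)=g}\big(\mathrm{Hyb}_g^{\rm mid}[v]-\mathrm{Hyb}_g^{\rm sim}[v]\big)\Big|\le\epsilon_1.\tag{S5}$$

Now fix $v$ with $g(v)=g$. By Eq. (S1), obtaining $a^*=a(v)$ after $\hat J^{-1}$ is the same event as obtaining zero after $J^{-1}$. It leaves the same state in $\mathsf D$ once $e^{-1}$ is applied. So the lane at position $\theta$ and the returned $\xi$ are exactly the output of $\Phi_x$ in the canonical experiment. The argument of Step 2 yields
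$$|\mathrm{Hyb}_{g(v)}^x[v]-\mathrm{Can}_x[v]|\le\epsilon'.\tag{S6}$$

**Conclusion.** Summing Eqs. (S2)–(S6) over $v$ and $g$ gives
$$\Pr[\mathrm{Real}=1]\le(1+\delta)\Big(\Pr[\mathrm{Ideal}=1]+2^{|g|}\epsilon_1+4\cdot2^{|v|}\epsilon'\Big)\le\Pr[\mathrm{Ideal}=1]+O(n2^{-\lambda}).$$
The same bound for the distinguisher with complemented output gives the reverse inequality. ∎

## S2. Proof of Theorem 2

**Correctness.** The operations of different parties in steps 1 and 2 commute, so we may order them along the chain. Then $\mathsf{In}_{n+1}^b$ holds $L_1^b(\psi\otimes0)$, where $\psi$ is the honest data. By Eq. (2), the Clifford $f_b(u)$ maps it to $K(\psi\otimes0)$. By preview correctness and Eq. (1), the parties hold $Q_k(\psi)$ after removing the pads. By Lemma 3, they decode the outputs of $F$ up to negligible error.

**Security.** We change the real execution in five steps.

*Game 1.* Replace the classical protocol by its simulator and a trusted party for $G$, using Theorem 1. The quantum part of the execution belongs to the environment of the classical protocol. If the corrupted inputs to $G$ are never supplied, all honest parties abort. We may then supply defaults and ignore the answer.

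*Game 2.* Replace $\mathrm{Real}$ by $\mathrm{Ideal}$, using Lemma 7. The distinguisher comprises the environment, the classical simulator, the source of the EPR pairs, and steps 1, 4 and 5 of the honest parties. It supplies all the chain registers, so nothing is assumed about their state.

For honest $i$, the key $A_i$ is now used only to encode $x_i$ and to decode it inside $Q_k$. The key $B_i$ is used only to encode inside $Q_k$ and to decode in step 5. The circuit $Q_k$ runs at most once. Call an execution *good* if $Q_k$ runs and all its tests pass.

*Game 3.* Replace an accepted output of $\mathrm{Check}$ by perfect magic states, using Lemma 3. A good execution now applies exactly $F$ to the decoded inputs.

*Game 4.* For each honest $i$ in turn, encode zeros in step 1, and substitute $x_i$ when its block is accepted. Everything between encoding and decoding, including the teleportation and the removal of $\sigma_i$, is independent of $A_i$. So Lemma 2 applies. A block that is never decoded may be regarded as decoded and discarded.

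*Game 5.* In a good execution, encode zeros under $B_i$ for each honest $i$, and give $y_i$ to $P_i$ if it accepts in step 5. This is again Lemma 2. In any other execution, make every honest party abort. There $B_i$ is independent of the block received by $P_i$, which would have been accepted with probability $2^{-\lambda}$.

Game 5 uses the honest inputs only in one application of $F$, and it either delivers the honest outputs unchanged or withholds them. It is therefore an ideal execution. The simulator runs the rest of Game 5 and calls the trusted party in place of $F$. In executions that are not good, it submits default inputs and aborts all honest parties.

This simulator is efficient and does not rewind. Its CRS consists of an honest preview CRS and the CRS of the classical simulator, which proves the claim about obliviousness. ∎

## S3. Proof of Theorem 3

Correctness follows from Eq. (1) as above. For security, replace the classical protocol by a trusted party as in Game 1, and let $h$ be the first honest index.

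Nothing that depends on the relay operation of $P_h$ is now released before the corrupted inputs arrive. We may therefore postpone that operation until $J=\bar C_{h-1}\cdots\bar C_1$ and $K$ are known.

Write $C_h=RKJ^{-1}$, where $R$ is uniform and independent of the uniform string $r$. Then $P_h$ applies $J^{-1}$, $\Phi_{\rm real}$ and $R$ to the lane and teleports it. The public output is the Pauli $\xi$ returned by $\Phi_{\rm real}$, together with
$$U=(\bar C_n\cdots\bar C_{h+1}\,\tau_hR)^{-1}.$$

Replace $\Phi_{\rm real}$ by $\Phi_{\rm mid}$. By Lemma 5, applied to each value of the environment's output, this costs at most $\delta$. Then replace $\Phi_{\rm mid}$ by $\Phi_{\rm sim}$, using Lemma 4. Negligible advantage suffices here, so we need only one-way functions, which OT implies.

Outside the honest parties' own encoding and decoding, their keys now occur only in one run of $Q_k$. Games 3–5 of Section S2 apply unchanged. ∎

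## S4. Proof of Theorem 4

**(a)** Let $P_1$ hold uniform strings $z_0,z_1\in\{0,1\}^\lambda$. Let $P_2$ hold a bit $c$ and receive $z_c$. Corrupt every party except $P_1$.

In a one-round protocol, the messages of $P_1$ do not depend on $c$. The environment receives them and runs a purification of the other parties' honest algorithms with $c=0$. It obtains $z_0$ with overwhelming probability, so reading this output disturbs the state negligibly. It reverses the computation and repeats it with $c=1$, obtaining $z_1$. In an ideal execution, both strings are found with probability at most $2^{-\lambda}$.

**(b)** Let $P_1$ input a qubit. For $j\in\{2,3\}$, let $P_j$ input a bit $\theta_j$ and two $\lambda$-bit strings $z_{j,0},z_{j,1}$. The circuit $F$ applies $H^{\theta_2\oplus\theta_3}$ to the qubit, measures it with outcome $x'$, and gives $(z_{2,x'},z_{3,x'})$ to $P_1$. Suppose that $F$ has a two-round protocol with an oblivious simulator.

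Fix $j\in\{2,3\}$, and let $j'$ be the other index. Consider an environment that corrupts everyone except $P_j$. It picks a bit $x$ and all classical inputs uniformly, and gives $P_1$ the qubit $H^\theta|x\rangle$, where $\theta=\theta_2\oplus\theta_3$. It runs the corrupted parties honestly, but keeps their second-round messages to itself.

Once the second-round messages of $P_j$ arrive, the environment can compute the output of $P_1$. By correctness, this contains $z_{j,x}$ with overwhelming probability. The same must hold in the ideal execution. There, unless the trusted party has been called and has obtained $x'=x$, the string $z_{j,x}$ is independent of the simulator's view. So with overwhelming probability the simulator submits a qubit and a bit $\theta'_{j'}$ that lead to $x'=x$. It does so having received only first-round messages.

We turn this simulator into a channel $\mathrm{Ext}_j$, which need not be efficient. Its input is the CRS, the first-round message from $P_1$ to $P_j$, and the first-round broadcast of $P_1$.

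1. Prepare the simulator's state conditioned on this CRS.
2. Generate the first-round messages of all parties other than $P_1$ and $P_j$, using fresh uniform inputs, including $\theta_{j'}$.
3. Run the simulator until it submits a qubit and $\theta'_{j'}$. Apply $H^{\theta_{j'}\oplus\theta'_{j'}}$ to the qubit and output it. If nothing is submitted, output $|0\rangle$.

This reproduces the ideal execution up to the call. Indeed, given a classical CRS, the first-round messages of different parties are generated independently, and $\theta_{j'}$ is independent of $(\theta,x)$.

The trusted party would measure in the basis $\theta_j\oplus\theta'_{j'}=\theta\oplus\theta_{j'}\oplus\theta'_{j'}$. Hence the output of $\mathrm{Ext}_j$, measured in the basis $\theta$, gives $x$ with overwhelming probability.

By obliviousness, the simulated CRS has the same distribution for $j=2$ and $j=3$. Given one copy of $H^\theta|x\rangle$, sample such a CRS and run the first round of $P_1$. Copy its classical broadcast, and apply $\mathrm{Ext}_2$ and $\mathrm{Ext}_3$ to its two separate private messages. By the union bound, both output qubits give $x$ in the basis $\theta$ with overwhelming probability. For uniform $\theta$ and $x$, no channel achieves this with probability above $3/4$ [28]. This is a contradiction. ∎
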